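\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathscr{H}^{d-1}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Brakke's mean curvature flow with obstacles]
{A direct proof of existence for\\ Brakke's mean curvature flow with obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brakke flow, obstacle problem, Allen-Cahn equation, integrality}

\begin{document}

\begin{abstract}
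Takasao constructed Brakke's mean curvature flow with obstacles in dimensions
two and three as a limit of a forced Allen-Cahn equation. His proof rests on
the theorems of R\"oger-Sch\"atzle and Mugnai-R\"oger. We give a short proof of
his theorem that uses no convergence theorem for phase fields and works in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A family of smooth hypersurfaces $M_t=\partial U_t$ in $d\ge2$ dimensions moves
by mean curvature when its normal velocity vector $v$ and its mean curvature
vector $h$ satisfy
\begin{equation}\label{mcf}
v=h\qquad\text{on }M_t .
\end{equation}
Brakke~\cite{brakke} introduced a weak form of \eqref{mcf} that continues past
singularities. Ilmanen~\cite{ilmanen} obtained such weak solutions from the
Allen-Cahn equation, and Tonegawa~\cite{tonegawa} showed that their
multiplicity is an integer. For $d=2,3$ these facts also follow from the work
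of R\"oger-Sch\"atzle~\cite{rs} on a conjecture of De Giorgi; see
Sato~\cite{sato} and, for equations with forcing,
Mugnai-R\"oger~\cite{mr08,mr11}.

\bigskip

In the obstacle problem, $U_t$ must contain a given open set $O_+$ and avoid
another one $O_-$, and \eqref{mcf} is imposed away from their closures.
Variational and viscosity solutions were studied by
Almeida-Chambolle-Novaga~\cite{acn} and Mercier-Novaga~\cite{mn}.
Takasao~\cite[Theorem 5.1]{takasao} constructed a solution in Brakke's sense on
the torus for $d=2,3$. He added to the Allen-Cahn equation a force that pushes
the interface out of the obstacles, and took the vanishing of the discrepancy,
the rectifiability and the integrality from \cite{rs,mr08,mr11}. Variants in
all dimensions are due to Nik-Takasao~\cite{nt} (right-angle boundary
condition) and Jang~\cite{jang} (volume constraint). They proceed through upper
bounds for the discrepancy and for the density ratios.

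We prove all the assertions of Takasao's theorem directly, for the same
equation and any $d\ge2$ (Theorem~\ref{main}). Besides basic analysis and
classical parabolic theory, we use only the four textbook facts listed in
Section~2. The proof needs no uniform Schauder estimate, no bound for diffuse
density ratios, no estimate of the energy near the wells and no decomposition
of the interface into sheets.

Write the phase field as $\varphi=\tanh(r/\eps)$. One Bochner identity for $r$
is used twice. With the maximum principle it bounds the discrepancy from above
by a constant. After integration it shows that the discrepancy controls
$\nabla^2r$. Thanks to the second fact, an explicit complex-valued function $Z$
almost solves
\[
\partial_dZ=\iu\pi\,(\text{energy density})\,Z
\]
along lines normal to the interface. Since $Z$ is close to $\pm1$ in the two
phases, the multiplicity $\theta$ satisfies $\exp(\iu\pi\theta)=\pm1$. This
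gives the integrality and the parity of $\theta$ at once.

Several ingredients are borrowed. The equation and the barriers are
Takasao's. The maximum principle for $|\nabla r|$, the diffuse form of
Huisken's monotonicity formula~\cite{huisken}, its use to bound the size of the
interface, and the derivation of Brakke's inequality time by time go back to
Ilmanen~\cite{ilmanen}. Correction terms in that maximum principle appear in
\cite{soner,chen,ht,tt}. Step~2 in Section~5 is close to arguments in
\cite{as,rs}, and slicing along normal lines is used in \cite{ht,tonegawa,rs}.
Lemma~\ref{constancy} is a form of Allard's strong constancy
lemma~\cite{allard86}, proved as in De Philippis-De Rosa-Ghiraldin~\cite{ddg}.
Integrality in the anisotropic setting is treated by Allard~\cite{allard86}
and, for stable phase fields, by De Rosa-Pigati~\cite{dp}. The unit density
argument follows \cite{lst,tt,takasao}. We have not seen the combination of
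the Hessian estimate with the function $Z$ elsewhere.

\bigskip

Section~2 fixes the setting. Section~3 contains the estimates for the
Allen-Cahn equation and Section~4 the barriers. In Section~5 we study the limit
at a fixed time, and in Section~6 we state and prove the theorem.

\section{Notation and assumptions}

Let $d\ge2$ and $\Omega=(\R/\mathbb Z)^d$. Functions, sets and measures on
$\Omega$ are identified with their periodic extensions to $\R^d$. We write
$\mu(\phi)=\int\phi\,d\mu$, and $\omega_n$ is the volume of the unit ball of
$\R^n$. Varifolds are $(d-1)$-dimensional, with the terminology of
\cite{simon}. A rectifiable measure $\mu=\theta\Ha\lfloor_M$ is integral if
$\theta$ is integer-valued a.e. It has generalized mean curvature vector $h$ if
$\int\dv_{T_xM}X\,d\mu=-\int h\cdot X\,d\mu$ for all $C^1$ vector fields $X$.

\begin{definition}
A family $\{\mu_t\}_{t\ge0}$ is a Brakke's mean curvature flow in an open set
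$U\subset\Omega$ if $\mu_t$ has a generalized mean curvature vector $h$ for
a.e.\ $t$ and
\begin{equation}\label{brakke}
\int\phi\,d\mu_t\Big|_{t=t_1}^{t_2}\le
\int_{t_1}^{t_2}\!\!\int\{(\nabla\phi-\phi h)\cdot h+\partial_t\phi\}\,d\mu_t\,dt
\end{equation}
whenever $0\le t_1<t_2<\infty$ and $0\le\phi\in C^1_c(U\times[0,\infty))$.
\end{definition}

We shall use the following facts.
\begin{enumerate}
\item[(F1)] If $\mu$ is a Radon measure with $\Ha(\spt\mu)<\infty$, then its
upper density is positive, that is, $\limsup_{R\to0}R^{1-d}\mu(B_R(y))>0$, at
$\mu$-a.e.\ $y$ \cite[Theorem 2.56]{afp}.
\item[(F2)] A varifold with bounded first variation, whose weight has positive
upper density almost everywhere, is rectifiable
(\cite[5.5]{allard72}, \cite[\S42]{simon}).
\item[(F3)] Let $\psi\in BV(\Omega;\{0,1\})$, and let $\partial^*\psi$ be the
reduced boundary of $\{\psi=1\}$. Then
$\|\nabla\psi\|=\Ha\lfloor_{\partial^*\psi}$. For $\Ha$-a.e.\ $y$, the
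functions $\psi(y+R\,\cdot)$ converge in $L^1_{loc}$ as $R\to0$, and the limit
is constant if $y\notin\partial^*\psi$ \cite[Theorems 3.59 and 3.61]{afp}.
\item[(F4)] The operators $\partial_j\partial_l\Delta^{-1}$ on $\R^n$ are of
weak type $(1,1)$ \cite[Chapters II and III]{stein}. For $n=1$ the operator is
the identity.
\end{enumerate}

\bigskip

The assumptions are those of \cite{takasao}. The obstacles
$O_\pm\subset\Omega$ are at positive distance from each other, and each is a
union of open balls of a fixed radius $R_0$. This holds if their boundaries are
$C^{1,1}$. The initial open set $U_0$, with boundary $M_0$, satisfies:
\begin{enumerate}
\item[(A1)] $O_+\subset U_0$, $O_-\cap U_0=\emptyset$ and
$\dist(O_\pm,M_0)>\delta_1$ for some $\delta_1>0$.
\item[(A2)] For some $D_0,R_2>0$ we have
$\Ha(M_0\cap B_R(x))\le D_0\omega_{d-1}R^{d-1}$ for all $x$ and all $R<R_2$.
\item[(A3)] There are open sets $U_0^i$ with $C^3$ boundaries $M_0^i$ such that
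$\dist(O_\pm,M_0^i)>\delta_1/2$, $\chi_{U_0^i}\to\chi_{U_0}$ in $L^1$, and
$\|\nabla\chi_{U_0^i}\|\to\|\nabla\chi_{U_0}\|$ as measures.
\end{enumerate}

\section{Allen-Cahn equation with forcing term}

Put $W(s)=(1-s^2)^2/2$, $\sigma=\int_{-1}^1\sqrt{2W}\,ds=4/3$ and
$\Lambda=d/R_0$. Let $\eps=\eps_i\to0$; we usually omit the index $i$. The
forcing term $g=g^i\in C^\infty(\Omega)$ satisfies
\[
|g|\le\Lambda,\quad|\nabla g|\le\frac K\eps,\quad
g(x)=\begin{cases}
\pm\Lambda&\text{if }\dist(x,O_\pm)\le\sqrt\eps,\\
0&\text{if }\dist(x,O_+\cup O_-)\ge2\sqrt\eps,
\end{cases}
\]
with $K>0$ independent of $i$. Discarding finitely many terms, we assume
$2\Lambda\eps<1$, $K\eps\le1$ and $\eps\le d^{-2}$. Let $\varphi=\varphi^i$
solve
\begin{equation}\label{ac}
\eps\partial_t\varphi=\eps\Delta\varphi-\frac{W'(\varphi)}\eps+g\sqrt{2W(\varphi)}
\quad\text{in }\Omega\times(0,\infty),\qquad
\varphi(\cdot,0)=\tanh\frac{r_0^i}\eps,
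\end{equation}
and define
\[
\mu_t^i=\frac1\sigma\Big(\frac{\eps|\nabla\varphi|^2}2+\frac{W(\varphi)}\eps\Big)dx .
\]
Of the functions $r_0^i\in C^2(\Omega)$ we require only that, for large $i$,
\begin{gather}
|\nabla r_0^i|\le1,\qquad
\pm r_0^i(y)\ge R_0\ \text{ whenever }B_{R_0}(y)\subset O_\pm,\label{init1}\\
\varphi^i(\cdot,0)\to2\chi_{U_0}-1\ \text{ in }L^1,\qquad
\mu_0^i\to\Ha\lfloor_{M_0}.\label{init2}
\end{gather}

\begin{remark}\label{data}
The initial data of \cite{takasao} have these properties. There $r_0^i$ is a
$1$-Lipschitz smoothing of the signed distance to $M_0^i$, positive in $U_0^i$.
It is unchanged near $M_0^i$, keeps the sign, and has uniform error less than
$\delta_1/4$. If $B_{R_0}(y)\subset O_+$, then $B_{R_0+\delta_1/2}(y)$ misses
$M_0^i$. By (A1) and (A3) it lies in $U_0^i$ for large $i$, uniformly in $y$.
The case of $O_-$ is symmetric, and \eqref{init1} follows.

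Now fix $j$ and let $\eps\to0$. Then $\tanh(r_0^j/\eps)\to2\chi_{U_0^j}-1$. By
the coarea formula near $M_0^j$ and $\int_\R\cosh^{-4}s\,ds=\sigma$, its energy
measure tends to $\Ha\lfloor_{M_0^j}$. So (A3) gives \eqref{init2} under two
conventions: $\Ha\lfloor_{M_0}=\|\nabla\chi_{U_0}\|$, and $\eps_i$ is small in
terms of $r_0^i$. For a prescribed sequence $\eps_i$, the latter is arranged by
repeating each $U_0^j$ often enough. Both conventions are implicit in
\cite{takasao}, where \eqref{init2} is quoted from \cite[1.4]{ilmanen}; without
them it can fail.
\end{remark}

The constants $\pm1$ solve the equation, so $|\varphi|<1$ by the strong maximum
principle. The solution is global and smooth for $t>0$, and $\varphi$,
$\nabla\varphi$ are continuous up to $t=0$. Define $r$ by
$\varphi=\tanh(r/\eps)$, and set
\begin{gather*}
a=1-\varphi^2,\qquad P=|\nabla r|^2,\qquad m=\frac{a^2}{\sigma\eps},\qquad
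H=\Delta r+\frac{2\varphi}\eps(1-P),\\
e=\frac{m(P+1)}2,\qquad\xi=\frac{m(P-1)}2,\qquad
S=eI-m\nabla r\otimes\nabla r,\qquad \Wi^i(t)=\int_\Omega mH^2dx .
\end{gather*}
Since $\nabla\varphi=a\nabla r/\eps$, we have $\mu_t^i=e\,dx$, and $\xi$ is the
discrepancy. Note that
\[
m=e-\xi,\qquad mP=e+\xi,\qquad|\xi|\le e,\qquad m|\nabla r|\le e .
\]
Moreover $\eps\Delta\varphi-W'(\varphi)/\eps=aH$, so \eqref{ac} reads
\begin{equation}\label{req}
\partial_tr=H+g .
\end{equation}

\begin{lemma}
Let $LF=m^{-1}\dv(m\nabla F)=\Delta F-\frac{4\varphi}\eps\nabla r\cdot\nabla F$.
Then
\begin{gather}
\dv(m\nabla r)=mH-\frac{4\varphi}\eps e,\label{id1}\\
\dv S=-mH\nabla r,\qquad
\partial_te=\dv(m\,\partial_tr\,\nabla r)-mH\partial_tr,\label{id2}\\
\frac12LP=|\nabla^2r|^2+\nabla r\cdot\nabla H+\frac{2a}{\eps^2}P(P-1).\label{bochner}
\end{gather}
\end{lemma}

\begin{proof}
For any space or time derivative $\partial$ we have
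$\partial m=-\frac{4\varphi}\eps m\,\partial r$. This gives \eqref{id1}, and then
\[
\partial e=-\frac{4\varphi}\eps e\,\partial r+m\nabla r\cdot\nabla\partial r
=\dv(m\,\partial r\,\nabla r)-mH\partial r,
\]
which is \eqref{id2}. For \eqref{bochner}, insert
$\Delta r=H+\frac{2\varphi}\eps(P-1)$ into
$\frac12\Delta P=|\nabla^2r|^2+\nabla r\cdot\nabla\Delta r$.
\end{proof}

\begin{lemma}\label{gradient}
We have $a(P-1)\le2K\eps$. In particular $\xi\le Ka$ and
$\eps|\nabla\varphi|\le2$.
\end{lemma}

\begin{proof}
By \eqref{req} and \eqref{bochner},
\[
(\partial_t-L)P\le\frac{2K}\eps\sqrt P-\frac{4a}{\eps^2}P(P-1).
\]
Let $G=1/a=\cosh^2(r/\eps)$, so that $G=1+\varphi^2G$. Its first two
derivatives with respect to $r$ are $2\varphi G/\eps$ and
$(2+4\varphi^2G)/\eps^2$. By \eqref{id1},
$(\partial_t-L)r=g+\frac{2\varphi}\eps(1+P)$. Hence
\[
\eps^2(\partial_t-L)G=(4\varphi^2+2\eps\varphi g)G-2P
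>(4\varphi^2-1)G-2P\ge-1-2P .
\]
The function $F=P-1-2K\eps G$ is negative at $t=0$. If it vanishes somewhere,
then at a zero with the smallest time we have $P\ge1$, $a(P-1)=2K\eps$ and
\[
0\le(\partial_t-L)F<\frac{2K}\eps\big(\sqrt P-4P+1+2P\big)\le0 .
\]
This is impossible, so $F<0$. Finally $\xi=a^2(P-1)/(2\sigma\eps)\le Ka$ and
$\eps^2|\nabla\varphi|^2=a^2P\le1+2K\eps\le3$.
\end{proof}

From now on $C$ denotes constants independent of $i$, which may depend on an
upper bound $T$ for the time. By \eqref{req} and \eqref{id2}, every $C^1$
function $\phi$ satisfies
\begin{equation}\label{evol}
\frac d{dt}\mu_t^i(\phi)=\mu_t^i(\partial_t\phi)
-\int m(H+g)(\phi H+\nabla\phi\cdot\nabla r)\,dx .
\end{equation}
For $\phi=1$ the right side is at most
$-\frac12\Wi^i+\Lambda^2\mu_t^i(\Omega)$. Gronwall's inequality gives
\begin{equation}\label{energy}
\sup_{t\le T}\mu_t^i(\Omega)+\int_0^T\Wi^i\,dt\le C,\qquad
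\sup_{t\le T}\int_\Omega a^2dx\le C\eps .
\end{equation}

For $t<s$ let
\[
\rho_{y,s}(x,t)=(4\pi(s-t))^{-\frac{d-1}2}\exp\Big(-\frac{|x-y|^2}{4(s-t)}\Big).
\]
We write $\mu_t^i(\rho_{y,s})$ for the integral of $\rho_{y,s}(\cdot,t)$ over
$\R^d$ with respect to $\mu_t^i$.

\begin{lemma}
For $0\le t_1<t_2<s$,
\begin{equation}\label{mono}
\mu_{t_2}^i(\rho_{y,s})\le\exp\big(\Lambda^2(t_2-t_1)\big)
\big(\mu_{t_1}^i(\rho_{y,s})+4K\sqrt{t_2-t_1}\,\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=\rho_{y,s}$, $\tau=s-t$ and $q=H+\nabla\log\rho\cdot\nabla r$. By
\eqref{id2}, $\int mH\nabla r\cdot\nabla\rho\,dx=\int S:\nabla^2\rho\,dx$. So
\eqref{evol} becomes
\begin{align*}
\frac d{dt}\mu_t^i(\rho)
&=\int\Big\{e\,\partial_t\rho+S:\nabla^2\rho
+m\frac{(\nabla\rho\cdot\nabla r)^2}\rho-m\rho\,q(q+g)\Big\}dx\\
&=\int\Big\{\frac{\rho\,\xi}{2\tau}-m\rho\,q(q+g)\Big\}dx,
\end{align*}
where we used $\partial_t\rho+\Delta\rho=-\rho/(2\tau)$ and
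$\nabla^2\log\rho=-I/(2\tau)$. Now $\xi\le K$, $\int\rho\,dx=\sqrt{4\pi\tau}$
and $-q(q+g)\le\Lambda^2/4$. The right side is therefore at most
$2K\tau^{-1/2}+\Lambda^2\mu_t^i(\rho)$, and \eqref{mono} follows by integration.
\end{proof}

Finally put
\[
\Phi=\frac1\sigma\int_{-1}^\varphi(1-s^2)\,ds=\frac{2+3\varphi-\varphi^3}4\in(0,1).
\]
Then $\partial\Phi=m\,\partial r$ for every derivative $\partial$, and
$\Phi(1-\Phi)=a^2(4-\varphi^2)/16\le a^2/4$.

\begin{proposition}\label{compact}
Along a subsequence, $\mu_t^i$ converges to a Radon measure $\mu_t$ for every
$t\ge0$, and $\Phi\to\psi$ in $C([0,T];L^1(\Omega))$ for every $T$ and a.e.\ in
$\Omega\times(0,\infty)$. The limit $\psi$ takes the values $0$ and $1$, belongs
to $BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}_{loc}([0,\infty);L^1(\Omega))$,
and satisfies $\|\nabla\psi(\cdot,t)\|\le\mu_t$ for every $t\ge0$.
\end{proposition}

\begin{proof}
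For $\phi\in C^1(\Omega)$, \eqref{evol} and \eqref{energy} bound
$t\mapsto\mu_t^i(\phi)$ in $BV(0,T)$. Helly's selection theorem, applied to a
countable dense set of functions $\phi$, gives the first claim. Next,
$|\nabla\Phi|\le e$ and
\[
\int_\Omega|\partial_t\Phi|\,dx=\int_\Omega m|H+g|\,dx\le C(1+\Wi^i)^{1/2},
\]
which is bounded in $L^2(0,T)$. Thus $\Phi$ is bounded in
$L^\infty(0,T;BV(\Omega))$, in $BV(\Omega\times(0,T))$ and in
$C^{1/2}([0,T];L^1(\Omega))$. The remaining claims follow from the
Arzel\`a-Ascoli theorem, lower semicontinuity, and
$\int_\Omega\Phi(1-\Phi)\,dx\le C\eps$.
\end{proof}

We keep this subsequence for the rest of the paper.

\section{Barriers for the obstacles}

\begin{proposition}\label{barrier}
We have $\varphi\to\pm1$ and $e\to0$ uniformly on $A\times[0,\infty)$ for every
compact set $A\subset O_\pm$.
\end{proposition}

\begin{proof}
By symmetry we consider $O_+$. Let $B_{R_0}(y)\subset O_+$ and take the barrier
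of \cite{takasao},
\[
\underline r(x)=\frac{R_0^2-|x-y|^2}{2R_0}\le R_0-|x-y|,\qquad x\in\R^d .
\]
By \eqref{init1}, $\underline r\le r_0^i$. Since
$1-|\nabla\underline r|^2=2\underline r/R_0$, the right side of \eqref{req}
evaluated at $\underline r$ is
\[
g-\Lambda+\frac4{R_0}\,s\tanh s,\qquad s=\underline r/\eps .
\]
Where $\underline r\ge-\sqrt\eps$, we have $\dist(x,O_+)\le\sqrt\eps$ and so
$g=\Lambda$. Elsewhere $|s|\ge d$, and so $\frac4{R_0}s\tanh s\ge2\Lambda$. In
both cases the expression is nonnegative. Hence $\tanh(\underline r/\eps)$ is a
bounded subsolution of \eqref{ac} on $\R^d$, and $r\ge\underline r$ by
comparison. On compact subsets of $B_{R_0}(y)$ it follows that $1-\varphi$ and
$a$ are exponentially small in $1/\eps$. By Lemma~\ref{gradient}, so is
$e=m+\xi\le a^2/\eps+Ka$. These balls cover $O_+$.
\end{proof}

\section{Rectifiability and integrality of the limit measure}

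We begin with the constancy lemma.

\begin{lemma}\label{constancy}
Let $E_k$, $A_k$, $b_k$ be smooth scalar, matrix and vector fields supported in
a fixed ball of $\R^n$, $n\ge1$. Suppose that
\[
\nabla E_k=\dv A_k+b_k,\qquad\|A_k\|_{L^1}\to0,\qquad\sup_k\|b_k\|_{L^1}<\infty,
\]
and that $E_k\to E\in L^1$ as distributions. Then $E_k\to E$ in measure.
\end{lemma}

\begin{proof}
Let $\Gamma(z)=z/(n\omega_n|z|^n)$, so that $\dv\Gamma$ is the Dirac mass. Then
\[
E_k=\sum_{j,l}\partial_j\partial_l\Delta^{-1}(A_k)_{jl}+\sum_j\Gamma_j*(b_k)_j .
\]
The first sum tends to $0$ in measure by (F4). It also tends to $0$ as a
distribution, because $\partial_j\partial_l\Delta^{-1}$ maps test functions to
bounded functions. So the second sum tends to $E$ as a distribution. It is
relatively compact in $L^1_{loc}$ since $\Gamma\in L^1_{loc}$, and therefore it
tends to $E$ in $L^1_{loc}$.
\end{proof}

\begin{proposition}\label{fixed}
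Let $t>0$, and suppose that $\Wi^i(t)$ is bounded along a subsequence. Then:
\begin{enumerate}
\item[(a)] $\mu_t$ is rectifiable, say $\mu_t=\theta\Ha\lfloor_{M_t}$, and has a
generalized mean curvature vector $h\in L^2(\mu_t)$.
\item[(b)] Along a further subsequence, $-mH\nabla r\,dx\to h\,\mu_t$ as
measures at time $t$, and
$\int\phi|h|^2d\mu_t\le\liminf\int\phi\,mH^2dx$ for all $0\le\phi\in C(\Omega)$.
\item[(c)] $\theta$ is an integer $\mu_t$-a.e., and it is even $\mu_t$-a.e.\
outside $\partial^*\psi(\cdot,t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All functions are evaluated at time $t$, and we write $\mu=\mu_t$. By the
Cauchy-Schwarz inequality, $\int m|H|(1+|\nabla r|)\,dx\le C$. By
Lemma~\ref{gradient} and \eqref{energy}, $\int\xi_+\,dx\to0$. After passing to a
subsequence, there are thus finite nonnegative measures $\lambda$ and
$\nu\le\mu$ with
\[
m|H||\nabla r|\,dx\to\lambda,\qquad|\xi|\,dx\to\nu,\qquad-\xi\,dx\to\nu .
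\]

\medskip\noindent
\emph{Step 1: $\mu$ has positive upper density $\mu$-a.e.}
For $\phi\in C^1(\Omega)$, \eqref{id1} gives
\[
4\int\phi\,\varphi\,e\,dx=\eps\int m(\phi H+\nabla\phi\cdot\nabla r)\,dx\to0 .
\]
If $|\varphi|>1/2$ on a ball for infinitely many $i$, then each of these
functions has one sign there, and so $\mu$ vanishes on that ball. Hence every
$y\in\spt\mu$ is a limit of points $y_i$ with $|\varphi(y_i)|\le1/2$. By
Lemma~\ref{gradient}, $|\varphi|\le3/4$ on $B_{\eps/8}(y_i)$. Since $e\ge m/2$,
we get
\[
\mu_t^i(\rho_{y_i,t+\eps^2})\ge c_0=c_0(d)>0 .
\]
Apply \eqref{mono} between the times $t-\delta^2$ and $t$, and let $i\to\infty$.
For all small $\delta$, independently of $y$, we obtain
\[
\mu_{t-\delta^2}(\rho_{y,t})\ge c_0/2\qquad(y\in\spt\mu).
\]
Take a maximal $\delta$-separated subset of $\spt\mu\subset\Omega$, with $N$
points. The kernels $\rho_{y,t}(\cdot,t-\delta^2)$ centred at all their lifts to
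$\R^d$ add up to at most $C\delta^{1-d}$. Therefore
$Nc_0/2\le C\delta^{1-d}\mu_{t-\delta^2}(\Omega)$, and $\spt\mu$ is covered by
$C\delta^{1-d}$ balls of radius $\delta$. Thus $\Ha(\spt\mu)<\infty$, and (F1)
applies.

\medskip\noindent
\emph{Step 2: $\nu=0$.}
Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to
$0$ on $[1,\infty)$. For $R<1/2$ put $\zeta_R(x)=\zeta(|x-y|/R)$ and
$X=\zeta_R(x)(x-y)$. Since $\operatorname{tr}S=(d-1)e-\xi$ and $S\le eI$,
\[
S:\nabla X\ge\zeta_R\big((d-1)e-\xi\big)-R\,(\partial_R\zeta_R)\,e .
\]
By \eqref{id2}, $\int S:\nabla X\,dx\le R\int\zeta_R\,m|H||\nabla r|\,dx$. In
the limit,
\begin{equation}\label{growth}
R\frac d{dR}\mu(\zeta_R)\ge(d-1)\mu(\zeta_R)+\nu(\zeta_R)-R\lambda(\zeta_R).
\end{equation}
For $\mu$-a.e.\ $y$, the ratios $\nu(B_R(y))/\mu(B_R(y))$ and
$\lambda(B_R(y))/\mu(B_R(y))$ have finite limits as $R\to0$. The ratios
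$\nu(\zeta_R)/\mu(\zeta_R)$ and $\lambda(\zeta_R)/\mu(\zeta_R)$ have the same
limits, because $\zeta_R$ is an average of characteristic functions of balls
centred at $y$. If $\frac{d\nu}{d\mu}(y)=2\gamma>0$, then by \eqref{growth}
the function $R^{1-d-\gamma}\mu(\zeta_R)$ is nondecreasing for small $R$. So
$\mu$ has density zero at $y$. By Step~1 such points form a $\mu$-null set.
Since $\nu\le\mu$, we conclude that
\begin{equation}\label{disc}
\int|\xi|\,dx\to0,\qquad m\,dx\to\mu,\qquad mP\,dx\to\mu .
\end{equation}

\medskip\noindent
\emph{Step 3: proof of \textup{(a)} and \textup{(b)}.}
Let $V^i$ be the varifold with weight $mP\,dx$ and planes $(\nabla r)^\perp$.
Along a subsequence $V^i\to V$, and $V$ has weight $\mu$. By \eqref{id2},
\[
\delta V^i(X)=\int(S+\xi I):\nabla X\,dx=\int(mH\nabla r\cdot X+\xi\dv X)\,dx .
\]
Hence $\delta V(X)=\lim\int mH\nabla r\cdot X\,dx\le C\|X\|_{L^2(\mu)}$. It
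follows that $\delta V=-h\mu$ with $h\in L^2(\mu)$, and that
$-mH\nabla r\,dx\to h\mu$. By Step~1 and (F2), $V$ is rectifiable. Finally, for
continuous $X$,
\[
\liminf\int\phi\,mH^2dx\ge
\lim\int\phi\,(-2mH\nabla r\cdot X-mP|X|^2)\,dx
=\int\phi\,(2h\cdot X-|X|^2)\,d\mu,
\]
and we let $X\to h$ in $L^2(\mu)$.

\medskip\noindent
\emph{Step 4: the Hessian of $r$ is negligible.}
Multiply \eqref{bochner} by $\eps^2m$, integrate over $\Omega$, and integrate
the term containing $\nabla H$ by parts using \eqref{id1}. This gives
\[
\eps^2\int m|\nabla^2r|^2dx
=\eps^2\Wi^i-4\eps\int\varphi\,eH\,dx+2\int maP(1-P)\,dx .
\]
The last term is at most $4\int|\xi|\,dx$. Since $e\le m+Ka$ and
$\int a^2H^2dx=\sigma\eps\Wi^i$, we have $\int e|H|\,dx\le C$. So the left side
tends to $0$ by \eqref{disc}, and the Cauchy-Schwarz inequality yields
\begin{equation}\label{hess}
\int a^2|\nabla^2r|\,dx=\sigma\eps\int m|\nabla^2r|\,dx\to0 .
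\end{equation}

\medskip\noindent
\emph{Step 5: proof of \textup{(c)}.}
For $\mu$-a.e.\ $y$ the following hold: $\mu$ has an approximate tangent plane
at $y$ with multiplicity $\theta=\theta(y)$; the point $y$ is a $\mu$-Lebesgue
point of $x\mapsto T_xM_t$; $\lambda(B_R(y))=O(R^{d-1})$; and
$\psi(y+R\,\cdot,t)\to\psi_\infty$ as in (F3). Fix such a point. Choose
coordinates $x=(x',x_d)$ in which $y=0$ and the tangent plane is $\{x_d=0\}$,
and let $\nabla'$ be the gradient in $x'$. Define
\[
Z=\cos\pi\Phi+\iu\,\partial_dr\,\sin\pi\Phi,\qquad
f=|\xi|+m|\nabla'r|^2+a^2|\nabla^2r| ,
\]
where $\iu=\sqrt{-1}$. From $\partial_d\Phi=m\,\partial_dr$ we compute
\[
\partial_dZ-\iu\pi mZ
=\iu\pi m\big((\partial_dr)^2-1\big)\cos\pi\Phi+\iu\,\partial_d^2r\,\sin\pi\Phi .
\]
Here $m((\partial_dr)^2-1)=2\xi-m|\nabla'r|^2$ and
$0\le\sin\pi\Phi\le2\pi\Phi(1-\Phi)\le2a^2$. Therefore
\begin{equation}\label{ode}
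|\partial_dZ-\iu\pi mZ|\le2\pi f .
\end{equation}
Also $|\operatorname{Im}Z|\le2\sigma\eps e$, so $Z\to\cos\pi\psi=1-2\psi$ in
$L^1$ near $0$. By \eqref{disc}, \eqref{hess} and $V^i\to V$, we have
$f\,dx\to(1-n_d^2)\mu$, where $n$ is a unit normal to $M_t$. By the choice of
$y$, this measure gives mass $o(R^{d-1})$ to $B_R(0)$.

We now blow up. Replacing $r(x)$ and $\eps$ by $r(Rx)/R$ and $\eps/R$ preserves
\eqref{ode} and the first identity in \eqref{id2}. It dilates the measures
$m\,dx$ and $f\,dx$ with the factor $R^{1-d}$, and $m|H||\nabla r|\,dx$ with the
factor $R^{2-d}$. Take $R=1/k$ and then $i=i(k)$ large enough. On
$Q=(-2,2)^d$ the rescaled functions, for which we keep the same letters, satisfy
\begin{equation}\label{blow}
\begin{gathered}
m\,dx\to\theta\Ha\lfloor_{\{x_d=0\}}\ \text{ (locally in $\R^d$)},\qquad
Z\to1-2\psi_\infty\ \text{ in }L^1(Q),\\
\int_Q(f+m|H||\nabla r|)\,dx\to0
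\end{gathered}
\end{equation}
as $k\to\infty$. By Fubini's theorem there are a subsequence and heights
$-1<\alpha<0<\beta<1$ such that, for a.e.\ $x'\in Q'=(-1,1)^{d-1}$,
\begin{equation}\label{slice}
\int_\alpha^\beta f(x',x_d)\,dx_d\to0,\qquad
Z\to1-2\psi_\infty\in\{\pm1\}\ \text{ at }(x',\alpha)\text{ and }(x',\beta).
\end{equation}

We claim that $N_k(x')=\int_\alpha^\beta m(x',x_d)\,dx_d$ tends to $\theta$ in
measure on $Q'$. For $j<d$, \eqref{id2} says that
\[
\partial_jm=\sum_{l=1}^d\partial_lA_{jl}-mH\partial_jr,\qquad
A_{jl}=m\,\partial_jr\,\partial_lr-\xi\delta_{jl}.
\]
By \eqref{blow} and the Cauchy-Schwarz inequality, $A_{jl}\to0$ in $L^1(Q)$.
Take $\eta\in C_c^\infty(Q;[0,1])$ with $\eta=1$ on $[-1,1]^d$, and put
$E_k=\int\eta m\,dx_d$. Then
\[
\partial_jE_k=\sum_{l<d}\partial_l\int\eta A_{jl}\,dx_d
+\int\Big(m\,\partial_j\eta-\sum_{l\le d}A_{jl}\partial_l\eta-\eta\,mH\partial_jr\Big)dx_d .
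\]
The last integral is bounded in $L^1(\R^{d-1})$, so Lemma~\ref{constancy} gives
$E_k\to\theta\,\eta(\cdot,0)$ in measure. The limit of $m\,dx$ is carried by
$\{x_d=0\}$, so $E_k-N_k\to0$ in $L^1(Q')$. The claim follows.

After passing to a subsequence, choose $x'$ at which \eqref{slice} holds and
$N_k(x')\to\theta$. Since $m$ is real, the integrating factor for \eqref{ode}
has modulus one. Thus
\[
\big|Z(x',\beta)-\exp(\iu\pi N_k(x'))\,Z(x',\alpha)\big|
\le2\pi\int_\alpha^\beta f(x',x_d)\,dx_d ,
\]
and in the limit
\[
1-2\psi_\infty(x',\beta)=\exp(\iu\pi\theta)\,\big(1-2\psi_\infty(x',\alpha)\big).
\]
Hence $\exp(\iu\pi\theta)=\pm1$, and $\theta$ is an integer. If
$y\notin\partial^*\psi(\cdot,t)$, then $\psi_\infty$ is constant and $\theta$ is
even.
\end{proof}

\section{Existence of the flow with obstacles}

\begin{theorem}\label{main}
Let $d\ge2$, and let $O_\pm$ and $U_0$ be as in Section~2. Let $\eps_i\to0$, and
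let $\varphi^i$ solve \eqref{ac} with initial data satisfying \eqref{init1} and
\eqref{init2}, such as those of Remark~\ref{data}. Then there are a
subsequence, Radon measures $\{\mu_t\}_{t\ge0}$ and a function
\[
\psi\in BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}_{loc}([0,\infty);L^1(\Omega))
\]
with the following properties.
\begin{enumerate}
\item[(1)] $\mu_0=\Ha\lfloor_{M_0}$.
\item[(2)] $\mu_t^i\to\mu_t$ as Radon measures for every $t\ge0$.
\item[(3)] $\mu_t$ is $(d-1)$-integral for a.e.\ $t$.
\item[(4)] $\psi\in\{0,1\}$ a.e., and $\varphi^i\to2\psi-1$ in $L^1_{loc}$ and
a.e. Moreover $\psi(\cdot,0)=\chi_{U_0}$ a.e., and
$\|\nabla\psi(\cdot,t)\|\le\mu_t$ for every $t\ge0$.
\item[(5)] $\spt\mu_t\cap O_\pm=\emptyset$ for every $t\ge0$. Also $\psi=1$
a.e.\ on $O_+\times[0,\infty)$ and $\psi=0$ a.e.\ on $O_-\times[0,\infty)$.
\item[(6)] $\{\mu_t\}_{t\ge0}$ is a Brakke's mean curvature flow in
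$\Omega\setminus\overline{O_+\cup O_-}$.
\item[(7)] If $D_0<2$ in (A2), there is $T_1>0$ such that
$\mu_t=\|\nabla\psi(\cdot,t)\|$ for a.e.\ $t\in[0,T_1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=2,3$ this is \cite[Theorem 5.1]{takasao}. The bounds on $\nabla^2g$ and
$\nabla^2r_0^i$ assumed there are not used.
\end{remark}

\begin{proof}
The map $\varphi\mapsto\Phi$ is a homeomorphism from $[-1,1]$ onto $[0,1]$. So
(1), (2) and (4) follow from \eqref{init2} and Proposition~\ref{compact}.
Proposition~\ref{barrier} gives (5). By \eqref{energy} and Fatou's lemma,
$\liminf_i\Wi^i(t)$ is locally integrable in $t$. Hence
Proposition~\ref{fixed} applies at a.e.\ $t$. This proves (3), and shows that
$\int_0^T\!\int|h|^2d\mu_t\,dt<\infty$. (The functions $T_xM_t$ and $h$ are
obtained from $\mu_t$ by differentiation of measures, so they are measurable in
$(x,t)$.)

\medskip

We turn to (6). Let $\phi$ be a test function for \eqref{brakke} in
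$U=\Omega\setminus\overline{O_+\cup O_-}$. For large $i$ we have $g=0$ on
$\spt\phi$, and \eqref{evol} gives
\begin{equation}\label{pre}
\mu_t^i(\phi)\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\big(\mu_t^i(\partial_t\phi)+J^i\big)\,dt,
\qquad J^i(t)=-\int mH(\phi H+\nabla\phi\cdot\nabla r)\,dx .
\end{equation}
Fix $\delta>0$. Since $J^i\le C(\Wi^i)^{1/2}$, we have
$J^i-\delta\Wi^i\le C/\delta$. We claim that, for a.e.\ $t$,
\[
\limsup_{i\to\infty}\,(J^i-\delta\Wi^i)(t)\le J(t):=\int(\nabla\phi-\phi h)\cdot h\,d\mu_t .
\]
Take a subsequence attaining the upper limit. If $\Wi^i(t)$ is unbounded along
it, the upper limit is $-\infty$. Otherwise Proposition~\ref{fixed}(b) gives the
claim. By Fatou's lemma and \eqref{energy},
\[
\limsup_{i\to\infty}\int_{t_1}^{t_2}J^i\,dt\le\int_{t_1}^{t_2}J\,dt+C\delta .
\]
The other terms of \eqref{pre} converge by (2) and dominated convergence.
Letting $\delta\to0$, we obtain \eqref{brakke}.

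\medskip

It remains to prove (7). By (1), (A2) and periodicity,
$\mu_0(B_R(y))\le D_0\omega_{d-1}R^{d-1}+CR^d$ for all $y\in\R^d$ and $R>0$. The
kernel $\rho_{y,s}$ has integral $1$ over each hyperplane through $y$.
Integrating over its superlevel sets, we therefore get
$\mu_0(\rho_{y,s})\le D_0+C\sqrt s$. Let $t>0$ be a time at which
Proposition~\ref{fixed} applies, and let $\mu_t$ have an approximate tangent
plane at $y$ with multiplicity $\theta(y)$. The limit of \eqref{mono} as
$i\to\infty$ yields
\[
\theta(y)\le\liminf_{s\downarrow t}\mu_t(\rho_{y,s})
\le\exp(\Lambda^2t)\big(D_0+(C+4K)\sqrt t\,\big).
\]
If $D_0<2$, the right side is less than $2$ for all $t$ below some $T_1>0$. For
such $t$, Proposition~\ref{fixed}(c) shows that $\theta=1$ a.e., and then that
$\mu_t$ is carried by $\partial^*\psi(\cdot,t)$. By (F3),
$\mu_t\le\|\nabla\psi(\cdot,t)\|$, and (4) gives the opposite inequality.
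\end{proof}

\begin{thebibliography}{99}

\bibitem{allard72} W.~K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{allard86} W.~K. Allard, \emph{An integrality theorem and a regularity
theorem for surfaces whose first variation with respect to a parametric elliptic
integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

\bibitem{acn} L.~Almeida, A.~Chambolle and M.~Novaga, \emph{Mean curvature flow
with obstacles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29}
(2012), 667--681.

\bibitem{afp} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{as} L.~Ambrosio and H.~M. Soner, \emph{A measure theoretic approach to
higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci.
(4) \textbf{25} (1997), 27--49.

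\bibitem{brakke} K.~A. Brakke, \emph{The motion of a surface by its mean
curvature}, Princeton University Press, 1978.

\bibitem{chen} X.~Chen, \emph{Global asymptotic limit of solutions of the
Cahn-Hilliard equation}, J. Differential Geom. \textbf{44} (1996), 262--311.

\bibitem{ddg} G.~De Philippis, A.~De Rosa and F.~Ghiraldin, \emph{Rectifiability
of varifolds with locally bounded first variation with respect to anisotropic
surface energies}, Comm. Pure Appl. Math. \textbf{71} (2018), 1123--1148.

\bibitem{dp} A.~De Rosa and A.~Pigati, \emph{Anisotropic min-max via phase
transitions}, arXiv:2512.07039.

\bibitem{huisken} G.~Huisken, \emph{Asymptotic behavior for singularities of the
mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{ht} J.~E. Hutchinson and Y.~Tonegawa, \emph{Convergence of phase
interfaces in the van der Waals-Cahn-Hilliard theory}, Calc. Var. Partial
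Differential Equations \textbf{10} (2000), 49--84.

\bibitem{ilmanen} T.~Ilmanen, \emph{Convergence of the Allen-Cahn equation to
Brakke's motion by mean curvature}, J. Differential Geom. \textbf{38} (1993),
417--461.

\bibitem{jang} J.~Jang, \emph{Existence of weak solutions to volume-preserving
mean curvature flow with obstacles}, arXiv:2501.03455.

\bibitem{lst} C.~Liu, N.~Sato and Y.~Tonegawa, \emph{On the existence of mean
curvature flow with transport term}, Interfaces Free Bound. \textbf{12} (2010),
251--277.

\bibitem{mn} G.~Mercier and M.~Novaga, \emph{Mean curvature flow with obstacles:
existence, uniqueness and regularity of solutions}, Interfaces Free Bound.
\textbf{17} (2015), 399--426.

\bibitem{mr08} L.~Mugnai and M.~R\"oger, \emph{The Allen-Cahn action functional
in higher dimensions}, Interfaces Free Bound. \textbf{10} (2008), 45--78.

\bibitem{mr11} L.~Mugnai and M.~R\"oger, \emph{Convergence of perturbed
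Allen-Cahn equations to forced mean curvature flow}, Indiana Univ. Math. J.
\textbf{60} (2011), 41--75.

\bibitem{nt} K.~Nik and K.~Takasao, \emph{On an obstacle problem for the Brakke
flow with a generalized right-angle boundary condition}, arXiv:2404.03763.

\bibitem{rs} M.~R\"oger and R.~Sch\"atzle, \emph{On a modified conjecture of De
Giorgi}, Math. Z. \textbf{254} (2006), 675--714.

\bibitem{sato} N.~Sato, \emph{A simple proof of convergence of the Allen-Cahn
equation to Brakke's motion by mean curvature}, Indiana Univ. Math. J.
\textbf{57} (2008), 1743--1751.

\bibitem{simon} L.~Simon, \emph{Lectures on geometric measure theory}, Proc.
Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem{soner} H.~M. Soner, \emph{Ginzburg-Landau equation and motion by mean
curvature, I and II}, J. Geom. Anal. \textbf{7} (1997), 437--475 and 477--491.

\bibitem{stein} E.~M. Stein, \emph{Singular integrals and differentiability
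properties of functions}, Princeton University Press, 1970.

\bibitem{takasao} K.~Takasao, \emph{On obstacle problem for Brakke's mean
curvature flow}, SIAM J. Math. Anal. \textbf{53} (2021), 6355--6369;
arXiv:2102.06375.

\bibitem{tt} K.~Takasao and Y.~Tonegawa, \emph{Existence and regularity of mean
curvature flow with transport term in higher dimensions}, Math. Ann.
\textbf{364} (2016), 857--935.

\bibitem{tonegawa} Y.~Tonegawa, \emph{Integrality of varifolds in the singular
limit of reaction-diffusion equations}, Hiroshima Math. J. \textbf{33} (2003),
323--341.

\end{thebibliography}

\end{document}
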